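\documentclass[11pt]{amsart}

\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Gottlieb groups of algebraic varieties and Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Throughout, $X$ is a simply connected space with the homotopy type of a
finite CW complex, and $N$ is the largest degree in which its rational
cohomology is nonzero. We assume that $N>0$. Vector spaces, algebras
and cohomology groups are taken over $\CC$, and
$\NN=\{0,1,2,\ldots\}$.

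The \textbf{Gottlieb group} of $X$ in degree $q$ is the image of the
evaluation map
\[
  \pi_q(\Map(X,X),1_X) \to \pi_q(X) ,
\]
introduced in \cite{Gottlieb}. We denote its tensor product with $\CC$
by $G_q(X)$.

Let $A=(\Lambda V,d)$ be the minimal Sullivan model of $X$ over $\CC$,
so that $\pi_q(X)\otimes\CC=\Hom(V^q,\CC)$. We use two results of
F\'elix and Halperin \cite{FH}, for which see also
\cite[Section~29]{FHT}:
\begin{enumerate}
\item[1)] a linear form on $V^q$ lies in $G_q(X)$ if and only if it
  extends to a derivation $\theta$ of $A$ of degree $-q$ such that
  $[d,\theta]=0$;
\item[2)] the graded vector space $G_*(X)$ is finite-dimensional, and
  vanishes in even degrees.
\end{enumerate}
The same paper raises the following problem, known as the
$2N$-conjecture.

\begin{conjecture}
  The vector space $G_q(X)$ vanishes for $q\ge2N$.
\end{conjecture}

The even spheres show that this bound cannot be improved. When $V$ is
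finite-dimensional, the conjecture follows from the inequalities of
Friedlander and Halperin \cite{FrH}. Lupton and Smith \cite{LS} discuss
the problem and prove a further special case.

In this article, we prove the conjecture for Sasakian manifolds, and
prove it up to a factor of order $\log\log N$ for smooth
quasi-projective varieties. The spaces in these classes need not be
formal, and $V$ may be infinite-dimensional. We do not settle the
conjecture in general: our method needs an auxiliary grading on the
minimal model, which an arbitrary finite complex does not have.

\begin{definition}
  A system of \textbf{positive weights} on $X$ is a decomposition
  \[
    V^k = \bigoplus_{0\ne\gamma\in\NN^r} V^k_\gamma , \qquad k\ge2 ,
  \]
  such that $d$ preserves the induced grading of $A$ by $\NN^r$. The
  \textbf{Euler polynomial} of $X$ is then
  \[
    \chi_X(t) = \sum_{k,\gamma} (-1)^k \dim H^k(A)_\gamma \, t^\gamma ,
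    \qquad t^\gamma=t_1^{\gamma_1}\cdots t_r^{\gamma_r} .
  \]
\end{definition}

The constant term of $\chi_X$ is $1$. We write
$|\gamma|=\gamma_1+\cdots+\gamma_r$. For spaces with positive weights,
see Body et al.\ \cite{BMSS}.

The homogeneous components of a derivation commuting with $d$ again
commute with $d$. Hence $G_*(X)$ is the direct sum of the subspaces
$G_*(X)_\lambda$ of linear forms which vanish on $V_\gamma$ for all
$\gamma\ne\lambda$. We say that the elements of $G_*(X)_\lambda$ have
weight $\lambda$.

If $\lambda\in\NN^r$ is nonzero and $g$ is the greatest common divisor
of its entries, let
\[
  \Phi_\lambda(t) = \Phi_g(t^{\lambda/g}) ,
\]
where $\Phi_g$ is the $g$th cyclotomic polynomial. Our main result is
that every Gottlieb element contributes such a factor to the Euler
polynomial.

\begin{theorem}
  \label{main}
  Suppose that $X$ has positive weights, and let
  $\lambda_1,\ldots,\lambda_p$ be the weights of a homogeneous basis of
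  $G_*(X)$. Then $\Phi_{\lambda_1}\cdots\Phi_{\lambda_p}$ divides
  $\chi_X$.
\end{theorem}

In particular, $G_*(X)=0$ if $\chi_X$ has no zeros on the torus
$|t_1|=\cdots=|t_r|=1$.

By a theorem of Morgan \cite{Morgan}, a simply connected smooth
quasi-projective variety has positive weights, with $r=2$. In this case
we call weights \textbf{Hodge types}. The Euler polynomial
$\chi_X(u,v)$ is the reversal $(uv)^{\dim X}E(X;u^{-1},v^{-1})$ of the
Hodge--Deligne polynomial. Let $\varphi$ be Euler's function, and let
\[
  \rho(n) = \max \{ g/\varphi(g) \mid \varphi(g)\le n \} .
\]
Landau's estimate for $\varphi$ \cite[Theorem~328]{HW} shows that
$\rho(n)=O(\log\log n)$.

\begin{theorem}
  \label{variety}
  Let $X$ be a simply connected smooth quasi-projective complex
  variety, and let $n=\min(N,\dim_\CC X)$.
  \begin{enumerate}
  \item[a)] The degrees $q_1,\ldots,q_p$ of a homogeneous basis of
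    $G_*(X)$ satisfy
    \[
      q_1+\cdots+q_p \le 2n\,\rho(n) .
    \]
    In particular, $G_q(X)=0$ for $q>2N\rho(N)$.
  \item[b)] Suppose that $G_q(X)$ has a nonzero element of Hodge type
    $\lambda$, and that no generator of $A$ of even degree has Hodge
    type $c\lambda$ with $0<c<1$. Then $q<2N$.
  \end{enumerate}
\end{theorem}

The second hypothesis of b) is automatic when the two entries of
$\lambda$ are coprime. We do not know how to remove the factor $\rho$
from a). For the following spaces, the hard Lefschetz theorem allows us
to prove the conjecture in full.

\begin{theorem}
  \label{sasaki}
  Let $X$ be a simply connected closed manifold of dimension $N$ which
  is either
  \begin{enumerate}
  \item[a)] a Sasakian manifold, or
  \item[b)] the total space of a principal bundle over a compact
    K\"ahler manifold, whose structure group is a compact connected Lie
    group of positive dimension.
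  \end{enumerate}
  Then $G_q(X)=0$ for $q\ge2N$.
\end{theorem}

Biswas et al.\ \cite{BFMT} give examples of simply connected compact
Sasakian manifolds that are not formal.

To prove Theorem~\ref{main}, we pass to the fibre of a map from $X$ to
a space whose homotopy groups are finite in number and of smaller
weight than the given Gottlieb element. The Gottlieb element splits an
exterior factor off the cohomology of this fibre, while the holonomy of
the fibration controls the poles of the Euler series of what remains.
The finite generation of the homology of such a fibre under holonomy
goes back to F\'elix, Halperin and Thomas \cite{FHT82}; we prove the
version that we need. The comparison of poles of Hilbert series at
roots of unity is a familiar device in commutative algebra: see
Avramov and Buchweitz \cite{AB}.

The affine quadric of dimension $2m$ is a useful example. It is
homotopy equivalent to $S^{2m}$, and $\chi_X=1+(uv)^m$. There is a
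Gottlieb element of degree $4m-1$ and Hodge type $(2m,2m)$, and
$\Phi_{2m}(uv)$ divides $\chi_X$. The polynomial $1-(uv)^{2m}$ does
not, so that $\Phi_\lambda$ cannot be replaced by $1-t^\lambda$ in
Theorem~\ref{main}.

\section*{Euler series}

A \textbf{weighted vector space} $W$ is a vector space graded by a
degree in $\ZZ$ and a weight in $\NN^r$, such that each weight space
$W_\gamma=\bigoplus_kW^k_\gamma$ is finite-dimensional. Its
\textbf{Euler series} is the formal power series
\[
  \chi(W) = \sum_{k,\gamma} (-1)^k \dim W^k_\gamma \, t^\gamma .
\]
Brackets of operators are graded commutators, with signs determined by
the degree.

Let $D_1,\ldots,D_s$ be homogeneous operators on $W$, such that $D_i$
lowers weights by a nonzero element $\gamma_i\in\NN^r$. By an
\textbf{invariant} of $W$, we mean an element of the common kernel of
the $D_i$. By a \textbf{subquotient}, we mean a quotient of graded
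subspaces which are stable under the $D_i$.

\begin{lemma}
  \label{series}
  Suppose that the linear span of $D_1,\ldots,D_s$ is closed under
  brackets, and that the space of invariants of $W$ is
  finite-dimensional. Then the space of invariants of any subquotient
  $K$ of $W$ is finite-dimensional, and
  \[
    \chi(K) \prod_{D_i\ \mathrm{even}} (1-t^{\gamma_i})
  \]
  is a polynomial.
\end{lemma}

\begin{proof}
  Let $M=\bigoplus_\gamma\Hom(W_\gamma,\CC)$ be the graded dual of $W$,
  where the summand $\Hom(W_\gamma,\CC)$ is given weight $\gamma$. The
  transposed operators, which we also denote by $D_i$, raise weights,
  and their span is closed under brackets. The quotient $M/\sum_iD_iM$
  is dual to the space of invariants of $W$, hence finite-dimensional.
  Let $F_0M$ be a graded complement to $\sum_iD_iM$, and let
  \[
    F_{k+1}M = F_kM + \sum_i D_iF_kM .
  \]
  Induction on $|\gamma|$ shows that this filtration exhausts each
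  weight space $M_\gamma$.

  The bracket $[D_i,D_j]$ raises the filtration by at most $1$. It
  follows that the associated graded space of $M$ is a finitely
  generated module over the free graded commutative algebra $S$ on
  symbols $\xi_i$, where $\xi_i$ has weight $\gamma_i$ and the parity
  of $D_i$. The algebra $S$ is a finite module over the polynomial
  algebra $S_0$ on the even symbols, and is thus noetherian.

  The graded dual $M'$ of $K$ is a subquotient of $M$. For the induced
  filtration, its associated graded space is a subquotient of that of
  $M$, hence is finitely generated over $S$ and over $S_0$. Lifting
  generators, we see that $M'/\sum_iD_iM'$ is finite-dimensional. This
  proves the first assertion.

  Passing to the associated graded space does not change the dimensions
  of the homogeneous components. The second assertion now follows from
  the Hilbert--Serre theorem, applied separately to the even and odd
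  parts of the associated graded $S_0$-module.
\end{proof}

\section*{Holonomy on the cohomology of a fibre}

In this section and the next, $X$ has positive weights. Fix positive
integers $Q$ and $w$, and write $V=V'\oplus V''$, where
\[
  V' = \bigoplus_{k\le Q} \bigoplus_{|\gamma|<w} V^k_\gamma
\]
and $V''$ is the sum of the remaining components $V^k_\gamma$. The
space $V'$ is finite-dimensional. Choose a homogeneous basis
$v_1,\ldots,v_s$ of $V'$, listed in order of nondecreasing degree, and
let $\gamma_i$ be the weight of $v_i$.

If $v\in V$ is homogeneous, then $dv$ is decomposable. Since all
generators have degree at least $2$ and nonzero weight, the generators
which occur in $dv$ have smaller degree than $v$, and smaller total
weight $|\gamma|$. In particular,
\begin{equation}
  \label{triangular}
  dv_k \in \Lambda^{\ge2}(v_1,\ldots,v_{k-1}) .
\end{equation}
Let $I_j$ be the ideal of $A$ generated by $v_1,\ldots,v_j$, and let
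$A_j=A/I_j$. Thus $A_0=A$, and $A_s$ is a model for the fibre mentioned
in the introduction.

Let $\partial_i$ be the derivation of $A$ which vanishes on $V''$ and
satisfies $\partial_iv_k=\delta_{ik}$.

\begin{definition}
  The \textbf{holonomy operators} are the derivations
  $D_i=[d,\partial_i]$ of $A$, for $1\le i\le s$.
\end{definition}

The operator $D_i$ commutes with $d$, lowers weights by $\gamma_i$, and
is even if and only if $v_i$ is odd. By \eqref{triangular}, we have
\begin{equation}
  \label{based}
  D_iv_k = \pm\partial_i\,dv_k \in \Lambda^{\ge1}(v_1,\ldots,v_{k-1})
  \subset I_{k-1} .
\end{equation}
Hence $D_i$ preserves each of the ideals $I_j$, and acts on $H(A_j)$.

\begin{lemma}
  \label{lie}
  For each $j$, the span of the operators $D_1,\ldots,D_s$ on $H(A_j)$
  is closed under brackets.
\end{lemma}

\begin{proof}
  Let $\eta=[\partial_i,D_k]$. Since $[d,D_k]=0$, we have
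  $[D_i,D_k]=[d,\eta]$. By \eqref{based}, the element
  $\eta v_l=\partial_iD_kv_l$ is a polynomial in $v_1,\ldots,v_{l-1}$;
  let $c_l$ be its constant term. The derivation
  \[
    \eta' = \eta - \sum_{l=1}^s c_l\partial_l
  \]
  sends $v_l$ to $I_{l-1}$ for every $l$, and so descends to $A_j$. The
  equation
  \[
    [D_i,D_k] = \sum_{l=1}^s c_lD_l + [d,\eta']
  \]
  shows that $[D_i,D_k]=\sum_lc_lD_l$ on $H(A_j)$.
\end{proof}

\begin{proposition}
  \label{fibre}
  For $0\le j\le s$, the cohomology $H(A_j)$ is a weighted vector space
  whose space of invariants is finite-dimensional, and
  \[
    \chi(H(A_j)) \prod_{\substack{i\le j\\v_i\ \mathrm{odd}}}
    (1-t^{\gamma_i})
    = \chi_X \prod_{\substack{i\le j\\v_i\ \mathrm{even}}}
    (1-t^{\gamma_i}) .
  \]
\end{proposition}

\begin{proof}
  We argue by induction on $j$. The case $j=0$ holds because $H(A)$ is
  finite-dimensional. Assume the result for $j<s$. By
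  Lemmas~\ref{series} and \ref{lie}, every subquotient of $H(A_j)$ has
  a finite-dimensional space of invariants.

  Let $v=v_{j+1}$ and $\gamma=\gamma_{j+1}$. By \eqref{triangular} and
  \eqref{based}, the image of $v$ in $A_j$ is annihilated by $d$ and by
  all of the $D_i$. There is thus a short exact sequence of complexes
  \begin{equation}
    \label{step}
    0 \to vA_j \to A_j \to A_{j+1} \to 0 ,
  \end{equation}
  compatible with weights and with the holonomy operators.

  Suppose that $v$ is even. Multiplication by $v$ identifies $A_j$ with
  $vA_j$, and commutes with the $D_i$. The long exact sequence of
  \eqref{step} gives an exact sequence
  \[
    0 \to H(A_j)/vH(A_j) \to H(A_{j+1}) \to
    \ker \bigl( v:H(A_j)\to H(A_j) \bigr) \to 0 ,
  \]
  whose maps commute with the $D_i$ up to sign, and in which the last
  map shifts degree and weight. Both outer terms are subquotients of
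  $H(A_j)$. It follows that the weight spaces of $H(A_{j+1})$, and its
  space of invariants, are finite-dimensional. Taking Euler
  characteristics in each weight, we obtain
  \[
    \chi(H(A_{j+1})) = (1-t^\gamma)\,\chi(H(A_j)) .
  \]

  Suppose that $v$ is odd. Multiplication by $v$ now identifies
  $A_{j+1}$ with $vA_j$, up to a shift of degree and weight. Lift a
  cocycle of $A_{j+1}$ to the element $a\in A_j$ which does not involve
  $v$. Then $da$ is a multiple of $v$ and $\partial_{j+1}a=0$, so that
  \[
    da = v\,\partial_{j+1}da = v\,D_{j+1}a .
  \]
  The connecting map of \eqref{step} is therefore $D_{j+1}$, and
  \[
    \ker \bigl( D_{j+1}:H(A_{j+1})\to H(A_{j+1}) \bigr)
    = \operatorname{im} \bigl( H(A_j)\to H(A_{j+1}) \bigr) .
  \]
  This kernel is finite-dimensional in each weight, and $D_{j+1}$
  lowers weights. By induction on the total weight, $H(A_{j+1})$ is
  finite-dimensional in each weight. The invariants of $H(A_{j+1})$ lie
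  in the kernel of $D_{j+1}$, which is a quotient of $H(A_j)$, and so
  they form a finite-dimensional space. Finally, the long exact
  sequence of \eqref{step} shows that
  \[
    \chi(H(A_j)) = (1-t^\gamma)\,\chi(H(A_{j+1})) . \qedhere
  \]
\end{proof}

\section*{The factor associated to a Gottlieb element}

The following result is a more precise form of Theorem~\ref{main}. Note
that only generators of even degree contribute to the product.

\begin{proposition}
  \label{divides}
  Let $\lambda\in\NN^r$ be nonzero, and let $m=\dim G_*(X)_\lambda$.
  There are weights $\mu_1,\ldots,\mu_e$ of generators of $A$ of even
  degree, with $|\mu_i|<|\lambda|$, such that $(1-t^\lambda)^m$ divides
  \[
    \chi_X \prod_{i=1}^e (1-t^{\mu_i}) .
  \]
\end{proposition}

\begin{proof}
  We may assume that $m>0$. Choose a basis of $G_*(X)_\lambda$ whose
  elements are homogeneous in degree. Extend these elements to
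  derivations $\theta_1,\ldots,\theta_m$ which commute with $d$ and
  lower weights by $\lambda$. The $\theta_k$ are odd, and they send
  $V_\lambda$ to the weight zero part $\CC$ of $A$. There are thus odd
  homogeneous generators $x_1,\ldots,x_m\in V_\lambda$ such that
  $\theta_kx_l=\delta_{kl}$.

  Apply the construction of the last section with $w=|\lambda|$, and
  with $Q$ equal to the largest of the degrees of the $x_l$. Then
  $x_l\in V''$, and $dx_l\in\Lambda^{\ge2}V'$. It follows that $dx_l$
  and $D_ix_l=\pm\partial_i\,dx_l$ lie in $I_s$. Thus $x_l$ is a
  cocycle of $A_s$, and multiplication by $x_l$ on $W=H(A_s)$ commutes
  with the $D_i$ up to sign.

  Since $|\gamma_i|<|\lambda|$, the algebra $A$ vanishes in weight
  $\gamma_i-\lambda$. Hence $\theta_kv_i=0$, and $\theta_k$ descends to
  $A_s$. As operators on $W$, we have
  \begin{equation}
    \label{clifford}
    \theta_kx_l + x_l\theta_k = \delta_{kl} .
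  \end{equation}

  Let $K_0=W$, and let $K_l=W/(x_1W+\cdots+x_lW)$. By \eqref{clifford},
  the operator $\theta_l$ anticommutes with $x_1,\ldots,x_{l-1}$, and
  so acts on $K_{l-1}$. We have $x_l^2=0$, and \eqref{clifford} shows
  that the kernel of $x_l$ on $K_{l-1}$ equals its image. We obtain an
  exact sequence
  \[
    0 \to K_l \xrightarrow{x_l} K_{l-1} \to K_l \to 0 ,
  \]
  in which the first map is odd and raises weights by $\lambda$. It
  follows that
  \[
    \chi(W) = (1-t^\lambda)^m \chi(K_m) .
  \]

  The space $K_m$ is a quotient of $W$ by a subspace which is stable
  under the $D_i$. By Proposition~\ref{fibre} and Lemmas~\ref{series}
  and \ref{lie}, the series
  \[
    f = \chi(K_m) \prod_{v_i\ \mathrm{odd}} (1-t^{\gamma_i})
  \]
  is a polynomial. The formula of Proposition~\ref{fibre}, for $j=s$,
  now reads
  \[
    (1-t^\lambda)^m f
    = \chi_X \prod_{v_i\ \mathrm{even}} (1-t^{\gamma_i}) . \qedhere
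  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Let $\nu\in\NN^r$ have greatest common divisor $1$, and let
  $\zeta\in\CC^\times$. The polynomial $t^\nu-\zeta$ is irreducible in
  the ring of Laurent polynomials, since $\nu$ is part of a basis of
  $\ZZ^r$. It is not divisible by any of the variables, so it is also
  irreducible in $\CC[t_1,\ldots,t_r]$. Distinct pairs $(\nu,\zeta)$
  give coprime polynomials.

  Write $\lambda=g\nu$, with $\nu$ of this form. Up to sign,
  $1-t^\lambda$ is the product of the polynomials $t^\nu-\zeta$ over
  all $g$th roots of unity $\zeta$, while $\Phi_\lambda$ is their
  product over the primitive $g$th roots of unity. This has three
  consequences, for nonzero $\lambda,\mu\in\NN^r$:
  \begin{enumerate}
  \item[i)] $\Phi_\lambda$ is coprime to $1-t^\mu$ unless $\mu$ is an
    integer multiple of $\lambda$;
  \item[ii)] $\Phi_\lambda$ is coprime to $\Phi_\mu$ unless
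    $\mu=\lambda$;
  \item[iii)] $1-t^\lambda$ is coprime to $1-t^\mu$ unless $\mu$ is
    proportional to $\lambda$.
  \end{enumerate}
  The weights $\mu_i$ in Proposition~\ref{divides} satisfy
  $0<|\mu_i|<|\lambda|$. By i), it follows that $\Phi_\lambda^m$
  divides $\chi_X$, where $m=\dim G_*(X)_\lambda$. By ii), so does the
  product of these polynomials over all $\lambda$.
\end{proof}

\section*{Smooth varieties}

To turn Theorem~\ref{main} into a bound on degrees, we need to compare
degrees with weights.

\begin{lemma}
  \label{degree}
  Suppose that the minimal model $A$ of $X$ has a grading by $\ZZ^r$,
  compatible with the product and preserved by $d$, such that every
  weight $\gamma$ of $H^k(A)$ satisfies
  \[
    \gamma\in\NN^r \quad\text{and}\quad |\gamma|\ge k .
  \]
  Then $X$ has positive weights, and every weight of $V^k$ satisfies
  the same two conditions. If $G_q(X)$ has a nonzero element of weight
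  $\lambda$, then $q\le|\lambda|$; if moreover $q>N$, then
  $q<|\lambda|$.
\end{lemma}

\begin{proof}
  Choose the space of generators $V$ to be a graded complement to the
  decomposable elements in the augmentation ideal of $A$. We argue by
  induction on $k$. Let $v$ be a nonzero element of $V^k_\gamma$. If
  $dv=0$, then $v$ represents a nonzero class in $H^k(A)_\gamma$, by
  minimality. In this case $\gamma$ satisfies the two conditions, and
  $k\le N$. If $dv\ne0$, then $\gamma$ is the weight of a monomial of
  degree $k+1$ in generators of degree less than $k$. By the induction
  hypothesis, $\gamma\in\NN^r$ and $|\gamma|\ge k+1$.

  A nonzero element of $G_q(X)$ of weight $\lambda$ is a nonzero linear
  form on $V^q_\lambda$. Applying the above alternative to a nonzero
  element of $V^q_\lambda$ proves the last assertion.
\end{proof}

Let $X$ be a simply connected smooth quasi-projective variety, and let
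$h^{a,b}(H^k(X))$ be the Hodge numbers of its mixed Hodge structure. We
use the following two theorems.
\begin{enumerate}
\item[1)] (Deligne \cite{Deligne2,Deligne3}) If $h^{a,b}(H^k(X))\ne0$,
  then $0\le a,b\le\min(k,\dim_\CC X)$ and $a+b\ge k$.
\item[2)] (Morgan \cite{Morgan}) The complex minimal model $A$ of $X$
  has a bigrading, compatible with the product and preserved by $d$,
  which induces a splitting of the mixed Hodge structure on cohomology.
  In particular, $\dim H^k(A)_{(a,b)}=h^{a,b}(H^k(X))$.
\end{enumerate}
Thus Lemma~\ref{degree} applies, and $\chi_X(u,v)$ is a nonzero
polynomial of degree at most $n=\min(N,\dim_\CC X)$ in each of its two
variables.

\begin{proof}[Proof of Theorem~\ref{variety}]
  Choose a basis of $G_*(X)$ which is homogeneous for both degree and
  Hodge type. Let its $i$th element have degree $q_i$ and Hodge type
  $(a_i,b_i)$, and let $g_i$ be the greatest common divisor of $a_i$
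  and $b_i$. The polynomial $\Phi_{(a_i,b_i)}$ has degree
  $a_i\varphi(g_i)/g_i$ in $u$, and degree $b_i\varphi(g_i)/g_i$ in
  $v$. Theorem~\ref{main} implies that
  \[
    \sum_{i=1}^p \frac{\varphi(g_i)}{g_i} \, a_i \le n , \qquad
    \sum_{i=1}^p \frac{\varphi(g_i)}{g_i} \, b_i \le n .
  \]
  One of the integers $a_i/g_i$ and $b_i/g_i$ is positive, so
  $\varphi(g_i)\le n$ and $g_i/\varphi(g_i)\le\rho(n)$. By
  Lemma~\ref{degree},
  \[
    \sum_{i=1}^p q_i \le \sum_{i=1}^p (a_i+b_i) \le 2n\,\rho(n) .
  \]
  This proves a).

  Under the hypothesis of b), none of the weights $\mu_i$ in
  Proposition~\ref{divides} is proportional to $\lambda=(a,b)$. By iii)
  in the proof of Theorem~\ref{main}, the polynomial $1-u^av^b$ divides
  $\chi_X$. Hence $a\le n$ and $b\le n$. By Lemma~\ref{degree}, either
  $q\le N$ or $q<a+b\le2N$.
\end{proof}

\section*{Sasakian manifolds and principal bundles}

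A finite-dimensional graded commutative algebra $B$ is a
\textbf{Lefschetz algebra} of dimension $\ell$ if it is concentrated in
degrees $[0,2\ell]$, if $B^0=\CC$, and if there is an element
$\omega\in B^2$ such that
\[
  \omega^j : B^{\ell-j} \to B^{\ell+j}
\]
is an isomorphism for $0\le j\le\ell$. Let
$P_B(z)=\sum_k\dim B^k\,z^k$ be its Poincar\'e polynomial.

\begin{lemma}
  \label{lefschetz}
  Let $B$ be a Lefschetz algebra of dimension $\ell$. If the cyclotomic
  polynomial $\Phi_w(t)$ divides $P_B(-t)$, then $w\le4\ell+2$.
\end{lemma}

\begin{proof}
  The decomposition into primitive elements shows that
  \[
    P_B(z) = \sum_{j=0}^\ell p_j \, z^{\ell-j} (1+z^2+\cdots+z^{2j}) ,
  \]
  where $p_j\ge0$ and $p_\ell=1$. If $z=e^{i\alpha}$ and
  $0<\alpha<\pi/(\ell+1)$, then
  \[
    z^{-\ell}P_B(z)
    = \sum_{j=0}^\ell p_j \, \frac{\sin(j+1)\alpha}{\sin\alpha} > 0 .
  \]

  Define an integer $k$ and an angle $\alpha$ by
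  \[
    (k,\alpha) =
    \begin{cases}
      \bigl( (w+1)/2 , \pi/w \bigr) , & w \text{ odd} , \\
      \bigl( w/2+1 , 2\pi/w \bigr) , & w\equiv0 \pmod4 , \\
      \bigl( w/2+2 , 4\pi/w \bigr) , & w\equiv2 \pmod4 .
    \end{cases}
  \]
  In each case, $k$ is coprime to $w$, and
  $-e^{2\pi ik/w}=e^{i\alpha}$. The hypothesis implies that
  $P_B(e^{i\alpha})=0$, and hence that $\alpha\ge\pi/(\ell+1)$. In the
  first two cases, we conclude that $w\le2\ell+2$. In the third,
  $w\le4\ell+4$, and since $w\equiv2\pmod4$, it follows that
  $w\le4\ell+2$.
\end{proof}

In both cases of Theorem~\ref{sasaki}, the complex de Rham algebra of
$X$ is quasi-isomorphic to a dg algebra
\begin{equation}
  \label{model}
  B \otimes \Lambda(y_1,\ldots,y_h) , \qquad
  dB=0 , \qquad dy_i\in B^{2m_i} ,
\end{equation}
where $B$ is a Lefschetz algebra of dimension $\ell$, the generator
$y_i$ has degree $2m_i-1$, and
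\[
  N = 2\ell + \sum_{i=1}^h (2m_i-1) , \qquad h\ge1 .
\]
For a Sasakian manifold, this is a theorem of Tievsky \cite{Tievsky};
see also \cite{BFMT}. Here $h=m_1=1$, and $B$ is the basic cohomology
of the Reeb foliation, which is a Lefschetz algebra by El
Kacimi-Alaoui \cite{ElKacimi}. For a principal bundle, the $y_i$ are
the primitive generators of the cohomology of the structure group, the
$dy_i$ are the characteristic classes of the bundle, and $B$ is the
cohomology of the base. The model \eqref{model} is obtained from the
standard model of a principal bundle \cite[Section~15]{FHT}, together
with the formality of compact K\"ahler manifolds \cite{DGMS}.

\begin{proof}[Proof of Theorem~\ref{sasaki}]
  Give $B^k$ weight $k$, and give $y_i$ weight $2m_i$. The differential
  of \eqref{model} preserves weights, and every element of degree $k$
  has weights at least $k$. The inductive construction of the minimal
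  model \cite[Section~12]{FHT} adjoins generators corresponding to
  bases of kernels and cokernels of maps on cohomology. Making all of
  these choices homogeneous, we obtain a grading of the minimal model
  of $X$ which satisfies the hypothesis of Lemma~\ref{degree}, with
  $r=1$. The Euler polynomial may be computed on the finite-dimensional
  complex \eqref{model}:
  \[
    \chi_X(t) = P_B(-t) \prod_{i=1}^h (1-t^{2m_i}) .
  \]

  Suppose that $G_q(X)\ne0$, where $q>N$, and choose a nonzero element
  of some weight $w$. By Lemma~\ref{degree}, we have $q<w$. By
  Theorem~\ref{main}, the polynomial $\Phi_w(t)$ divides $\chi_X(t)$.
  Since $\Phi_w$ is irreducible over the rational numbers, it divides
  one of the factors.

  If $\Phi_w$ divided $1-t^{2m_i}$, we would have $q\le2m_i-1\le N$,
  contrary to our assumption. Hence it divides $P_B(-t)$, and
  Lemma~\ref{lefschetz} shows that
  \[
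    q < w \le 4\ell+2 \le 2N . \qedhere
  \]
\end{proof}

\end{document}
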